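\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Gauss elimination and reflection isomorphisms]
{Gauss elimination and the reflection isomorphisms of multiplicative quiver varieties}
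\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch proved that the simple reflections of the Kac--Moody Weyl group of a
supernova graph give algebraic symplectic isomorphisms between its
multiplicative quiver varieties. His proof passes through wild character
varieties and rests on an identity of two-forms verified by computer.
We give a short direct proof. Once one node has been removed by Gauss
elimination, the reflection at that node is the multiplication of a matrix by a
scalar. Performing the elimination in a central extension keeps track of the
symplectic form. The argument is the same at every node, and applies to all
coloured graphs.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{mqv} Boalch attached symplectic varieties $\cM^{st}(\Ga,q,d)$ to any
graph $\Ga$ whose edges are partitioned (``coloured'') into complete
multipartite pieces. When every piece is a single edge these are the classical
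multiplicative quiver varieties. In that case Crawley-Boevey and Shaw
\cite{CBS} defined reflection functors, generalising the middle convolution of
Katz \cite{Katz}, and Yamakawa \cite[\S5]{Yam} showed that they induce
isomorphisms of varieties. The case relevant to irregular connections is that of
a simply-laced {\em supernova graph}: one complete multipartite piece, the core,
with a leg attached to each of its nodes. Then $\cM^{st}(\Ga,q,d)$ is a wild
character variety, and the main result of \cite{mqv} (Theorem 1.4 there) is that
each simple reflection gives a symplectic isomorphism.

The proof in \cite{mqv} has several stages. An identity between two-forms is
checked by computer (\S7.3). It is extended by induction, using the nesting of
fission spaces, to a series of quasi-Hamiltonian isomorphisms (\S7.2). The legs
are traded for conjugacy classes, and the quiver variety is identified with
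several different wild character varieties, whose stability conditions have to
be compared (\S9). The reflections are then read off, separately for the legs
and for the core (\S10). We know of no other proof beyond the star-shaped case.

The purpose of this article is to give a proof that stays with the graph and
uses only block matrix factorisations, each of which can be checked by hand.

\subsection{Statement of main results}

Let $I$ be the set of nodes of $\Ga$ and let $A_{ij}$ be the number of edges
between $i$ and $j$. The simple reflections act on $d\in\IZ^I$ and
$q\in(\IC^*)^I$ by
\begin{equation}\label{eq: reflns}
s_i(d)_i=\sum_{j}A_{ij}d_j-d_i,\quad s_i(d)_j=d_j,\qquad
r_i(q)_i=q_i^{-1},\quad r_i(q)_j=q_i^{A_{ij}}q_j
\end{equation}
for $j\ne i$. The affine variety $\cM(\Ga,q,d)$ and its stable part
$\cM^{st}(\Ga,q,d)$ are defined in \S\ref{sn: mqv}. They are understood to be
empty if $d$ has a negative entry.

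\begin{thm}\label{thm: main}
Let $\Ga$ be any coloured quiver, let $q,d$ be arbitrary, and let $i$ be a node
with $q_i\neq1$. Then there is an isomorphism of affine varieties
$$\cM(\Ga,q,d)\ \cong\ \cM(\Ga,r_i(q),s_i(d))$$
which restricts to an isomorphism
$\cM^{st}(\Ga,q,d)\cong\cM^{st}(\Ga,r_i(q),s_i(d))$ of smooth symplectic
algebraic varieties.
\end{thm}

For a simply-laced supernova graph with monochromatic core, the second assertion
is \cite[Theorem 1.4]{mqv}.

Only definitions are taken from \cite{mqv}. The results we quote are fusion and
reduction \cite{AMM}, and the fact that fission spaces are quasi-Hamiltonian
\cite{gbs}. They serve to construct the symplectic forms in the statement, and
play no part in comparing them. The identification with wild character varieties
is neither used nor reproved.

Several ingredients are borrowed. The central extension is that of \v Severa
\cite[\S3.2]{Sev}, who used it to express symplectic forms on moduli spaces of
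flat connections. The changes of variables in Lemmas \ref{lem: reorder} and
\ref{lem: merge} are those of \cite[\S4.2, \S7.1]{mqv}, and Lemma
\ref{lem: split} is a one-node variant of the isomorphisms of
\cite[\S7.2]{mqv}. The scalar shift comes from Balser--Jurkat--Lutz \cite{BJL},
and was used to produce reflections in \cite{k2p,mqv}. What we add is the
observation that in \v Severa's group the moment map and the two-form are,
together, the diagonal part of a single Gauss decomposition
(Lemma \ref{lem: gauss}). This allows any one node to be eliminated directly.

\subsection{Simple example}

Let $\Ga$ be a complete graph, all of one colour, and let $i$ be its last node.
A representation is a pair of block triangular unipotent matrices
$$v_+=\begin{pmatrix}u_+&a\\0&1\end{pmatrix},\qquad
v_-=\begin{pmatrix}u_-&0\\b&1\end{pmatrix},$$
and the defining equation of $\cM$ is $v_-v_+\in U_+\diag(q_j)U_-$, where
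$U_\pm$ denote the block triangular unipotent groups. Eliminating the last row
and column turns it into
$$1+ba=q_i,\qquad u_-Tu_+\in U_+\diag(q_j)_{j\neq i}\,U_-,\qquad
\text{where } T=(1+ab)^{-1}.$$
Up to a change of basis at $i$, a solution of the first equation is the same as
a semisimple matrix $T$ having eigenvalue $q_i^{-1}$ with multiplicity $d_i$ and
all other eigenvalues $1$. The reflection is $T\mapsto q_iT$. It exchanges the
roles of the two eigenspaces, inverts $q_i$, and multiplies every other $q_j$ by
$q_i$.

\medskip
Sections \ref{sn: qh} and \ref{sn: mqv} recall the definitions and rewrite them
in the central extension. Section \ref{sn: isos} eliminates a node from an
arbitrary coloured quiver, and \S\ref{sn: reflns} deduces the theorem.

\section{Quasi-Hamiltonian geometry}\label{sn: qh}

A quasi-Hamiltonian $G$-space is a smooth $G$-variety with an invariant two-form
$\omega$ and an equivariant moment map $\mu$ to $G$, satisfying the axioms of
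\cite{AMM}. We follow the conventions of \cite[\S2]{gbs}, with the trace form.
For holomorphic maps $f,g$ from a complex manifold $M$ to $\GL(V)$, put
$$[f|g]=-\tfrac12\Tr\bigl(f^{-1}df\wedge dg\,g^{-1}\bigr)\in\Omega^2(M).$$
Two operations of \cite{AMM} produce new quasi-Hamiltonian spaces. {\em Fusion}
replaces two equal factors of the group by their diagonal, replaces their moment
maps $\mu_1,\mu_2$ by $\mu_1\mu_2$, and adds the {\em fusion term}
$[\mu_1|\mu_2]$ to $\omega$. {\em Reduction} applies when a factor acts freely,
with a geometric quotient, on a central level set of its moment map. The level
set and the quotient are then smooth, and $\omega$ descends to make the quotient
quasi-Hamiltonian for the remaining factors, or symplectic if none remain.

\subsection{A central extension}

Following \cite{Sev}, multiply pairs consisting of a map $M\to\GL(V)$ and a
two-form on $M$ by the rule
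$$(f,\sigma)*(g,\tau)=(fg,\ \sigma+\tau+[f|g]).$$
This is associative, since $[f|g]+[fg|k]$ and $[f|gk]+[g|k]$ both expand to
$$[f|g]+[g|k]-\tfrac12\Tr\bigl(f^{-1}df\wedge g\,dk\,k^{-1}g^{-1}\bigr).$$
We write $f$ for $(f,0)$ and $e^\sigma$ for the central element $(1,\sigma)$, so
that $f*g=e^{[f|g]}fg$. Juxtaposition of matrices always means the ordinary
product. Since $[f|f^{-1}]=0$ we have a group, in which the inverse of $f$ is
$f^{-1}$. Three rules will suffice:
\begin{enumerate}
\item[(R1)] If $f$ or $g$ is constant then $f*g=fg$.
\item[(R2)] If $p$ takes values in a parabolic subgroup and $u$ in its unipotent
radical, then $p*u=pu$ and $u*p=up$. In particular $p*u=(pup^{-1})*p$.
\item[(R3)] If $f,g$ are block diagonal then $[f|g]$ is the sum of the
contributions of the blocks.
\end{enumerate}
The second holds because a block triangular matrix times a strictly block
triangular one has trace zero, and the others are clear.

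An ordered grading $V=V_1\oplus\dots\oplus V_n$ determines the block diagonal
group $H$ and the upper and lower block triangular unipotent groups $U_\pm$. We
call $U_+HU_-$ the {\em big cell}. Write
$$x\sim y\qquad\text{if}\qquad x=n_+*y*n_-\ \text{ for some maps }
n_\pm:M\to U_\pm.$$
By (R2) this is an equivalence relation, preserved under left multiplication by
maps $M\to H$. Factorisation in the big cell is unique. Hence, if the map
underlying $x$ takes values in the big cell, then
\begin{equation}\label{eq: unique}
x\sim e^\sigma g\quad\text{for a unique two-form $\sigma$ and a unique map }
g:M\to H.
\end{equation}
We will compare two-forms by computing this diagonal part in different ways.

\subsection{Fission spaces}

Let $V$ have an ordered grading and put $G=\GL(V)$. The fission space
$\cA^r(V)=G\times H\times(U_+\times U_-)^r$ has points $(C,h,S_1,\dots,S_{2r})$,
with $S_l\in U_+$ for $l$ odd and $S_l\in U_-$ for $l$ even. An element
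$(g,k)\in G\times H$ sends $C$ to $kCg^{-1}$ and conjugates the other entries by
$k$. Put $C_l=S_l\cdots S_1C$ and $B=hC_{2r}$. By \cite[Theorem 3.1]{gbs},
$\cA^r(V)$ is a quasi-Hamiltonian $G\times H$-space with moment map
$(\mu_G,\mu_H)=(C^{-1}B,h^{-1})$ and two-form (\cite[(9)]{gbs}) given by
\begin{align*}
2\omega=\Tr\bigl(dC\,C^{-1}\wedge dB\,B^{-1}\bigr)
&+\Tr\bigl(dC_{2r}C_{2r}^{-1}\wedge h^{-1}dh\bigr)\\
&-\sum_{l=1}^{2r}\Tr\bigl(C_l^{-1}dC_l\wedge C_{l-1}^{-1}dC_{l-1}\bigr).
\end{align*}
Term by term this reads $\omega=[C^{-1}|B]+[h|C_{2r}]+\sum_l[S_l|C_{l-1}]$. In
other words
\begin{equation}\label{eq: fission}
C^{-1}*h*S_{2r}*\cdots*S_1*C=e^\omega\mu_G.
\end{equation}

\begin{lem}\label{lem: reorder}
Up to isomorphism the quasi-Hamiltonian $G\times H$-space $\cA^r(V)$ does not
depend on the order of the summands of $V$.
\end{lem}
\begin{proof}
It suffices to swap two consecutive summands $V_j,V_{j+1}$. Factor
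$S_l=S_l^\circ\eps_l$ uniquely in $U_\pm$, so that the only off-diagonal block
of $\eps_l$ is the one between $V_j$ and $V_{j+1}$, and this block of
$S_l^\circ$ is zero. Put
$$\eps_{2r+1}=h^{-1}\eps_1h,\qquad S_l'=\eps_{l+1}S_l^\circ,\qquad C'=\eps_1C.$$
The $S'_l$ are triangular for the new order and their factorisations are again
unique. Thus $(C,h,S)\mapsto(C',h,S')$ is an equivariant isomorphism of
varieties. By (R2)
$$h*S'_{2r}*\cdots*S'_1=\eps_1*(h*S_{2r}*\cdots*S_1)*\eps_1^{-1}.$$
As $C'$ and $\eps_1*C$ differ by a central element, the left side of
\eqref{eq: fission} is unchanged.
\end{proof}

\section{Multiplicative quiver varieties}\label{sn: mqv}

We recall the definitions of \cite[\S\S5--6]{mqv}. A graph is {\em complete
multipartite} if its nodes are divided into parts, with one edge between any two
nodes in different parts and no other edges. An {\em ordering} of it is a total
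order of its nodes in which the parts are intervals. A {\em coloured quiver} is
a finite graph $\Ga$ whose edges are partitioned into ordered complete
multipartite subgraphs $\Ga_c$, the {\em pieces}. At each node we also fix an
order of the pieces containing it.

Let $V=\bigoplus_{j\in I}V_j$ and $H=\prod\GL(V_j)$. A {\em representation} of
$\Ga$ on $V$ consists of a linear map in each direction along each edge. These
form a vector space $\Rep(\Ga,V)$.

\subsection{One piece}

Suppose $\Ga$ consists of a single piece. A representation $(v_{jl})$ is then
the same as a pair of matrices
$$v_+=1+\sum_{j<l}v_{jl}\in N_+,\qquad v_-=1+\sum_{j>l}v_{jl}\in N_-.$$
Here $N_\pm\subset U_\pm$ are the unipotent groups of the coarser grading
$W=\bigoplus W_p$ of $V$ by parts. Let $K=\prod\GL(W_p)$. The quasi-Hamiltonian
$H$-space $\Rep^*(\Ga,V)$ is obtained from $\cA^2(W)\times\prod_p\cA^1(W_p)$ by
fusing the two copies of $K$ and reducing by $\GL(V)\times K$ at the identity.

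\begin{lem}\label{lem: gauss}
$\Rep^*(\Ga,V)$ is the open set of representations such that $v_-v_+$ is in the
big cell. Its moment map and two-form are determined by
$$v_-*v_+\ \sim\ e^\omega\mu.$$
\end{lem}
\begin{proof}
Denote points of the two factors by $(C,\kappa,S_1,\dots,S_4)$ and
$(C',h,s_1,s_2)$. The action of $\GL(V)\times K$ is free, with global slice
$C=C'=1$. On this slice the moment map equations are $\kappa S_4S_3S_2S_1=1$ and
$\kappa=hs_2s_1$. The residual moment map is $\mu=h^{-1}$, and the fusion term
is $[\kappa^{-1}|\kappa]=0$. So \eqref{eq: fission} and (R3) give
$$h*s_2*s_1*S_4*S_3*S_2*S_1=e^\omega.$$
Put $v_+=S_1$, $v_-=S_2$, $n_+=s_1S_3$ and $n_-=hs_2(s_1S_4s_1^{-1})h^{-1}$. By
(R2) the equation becomes $n_-*h*n_+*v_-*v_+=e^\omega$, that is
$$v_-*v_+=e^\omega\,n_+^{-1}*\mu*n_-^{-1}.$$
Since $U_\pm=(U_\pm\cap K)\ltimes N_\pm$, the map
$(h,s_1,s_2,S_3,S_4)\mapsto(n_+,\mu,n_-)$ is an isomorphism onto
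$U_+\times H\times U_-$. Thus a point is just a pair $v_\pm$ with $v_-v_+$ in
the big cell.
\end{proof}

\subsection{The general case}

For any coloured quiver, $\Rep^*(\Ga,V)\subset\Rep(\Ga,V)$ is the product of the
spaces attached to the pieces, with the copies of $\GL(V_j)$ fused in the chosen
order at each node $j$. Its points are called {\em invertible} representations.
Taking $V_j=\IC^{d_j}$ and viewing $q$ as a central element of $H$, the
{\em multiplicative quiver variety} is the affine quotient
$$\cM(\Ga,q,d)=\mu^{-1}(q)/H.$$
Its open subset $\cM^{st}(\Ga,q,d)$ consists of the {\em stable} orbits, those
which are closed and of dimension $\dim H-1$.

The stabiliser of a representation is the group of units of its endomorphism
algebra, so at a stable point it is the group $\IC^*$ of scalars. Moreover $\mu$
takes values in the subgroup of $H$ of determinant one, which is a finite cover
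of $H/\IC^*$. Reduction by the free action of $H/\IC^*$ therefore shows that
$\cM^{st}$ is smooth and symplectic. Its symplectic form is the pullback of
$\omega$ along any local holomorphic section of the principal bundle
$\mu^{-1}(q)^{st}\to\cM^{st}$.

\section{Elimination of a node}\label{sn: isos}

\subsection{Linear algebra}

For vector spaces $X,E$ let $\cB(X,E)$ be the set of pairs $a:E\to X$,
$b:X\to E$ with $1+ba$ invertible. Put
$$h=1+ba,\qquad T=(1+ab)^{-1},\qquad
a^+=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
b^-=\begin{pmatrix}1&0\\b&1\end{pmatrix},$$
the last two acting on $X\oplus E$. The Gauss decomposition of $b^-a^+$ defines
a two-form $\omega(a,b)$ on $\cB(X,E)$ by
\begin{equation}\label{eq: edge}
b^-*a^+=e^{\omega(a,b)}\,(ah^{-1})^+*\diag(T,h)*(h^{-1}b)^-.
\end{equation}
This is the space attached to a single edge, due to Van den Bergh \cite{VdB}.
No other formula for $\omega(a,b)$ will be needed.

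\subsection{Splitting off the last node}

Suppose $\Ga$ is a single piece with last node $i$. Let
$U=\bigoplus_{j\ne i}V_j$ and let $X\subset U$ be the sum over the neighbours of
$i$. A representation of $\Ga$ consists of maps $a:V_i\to X$, $b:X\to V_i$ and a
representation $u_\pm\in\GL(U)$ of the graph $\Ga\setminus i$. Extend $a,b$ by
zero, and $T$ by the identity, to the other summands of $U$. By (R3) this does
not change $\omega(a,b)$.

\begin{lem}\label{lem: split}
The representation is invertible if and only if $(a,b)\in\cB(X,V_i)$ and
$u_-Tu_+$ is in the big cell. In that case, if $u_-*T*u_+\sim e^\sigma g$, then
$$\mu=(g,h),\qquad\omega=\omega(a,b)+\sigma.$$
\end{lem}
\begin{proof}
The last diagonal block of $v_-v_+$ is $h$, so we may assume $h$ is invertible.
By \eqref{eq: edge}, and (R2) for the decomposition $U\oplus V_i$,
$$v_-*v_+=u_-*b^-*a^+*u_+\ \sim\ e^{\omega(a,b)}\,u_-*\diag(T,h)*u_+ .$$
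The underlying matrices give the first claim. By (R3) the right side is then
equivalent to $e^{\omega(a,b)+\sigma}\diag(g,h)$, and Lemma \ref{lem: gauss}
applies.
\end{proof}

\subsection{Merging edges}

Let $X=X_1\oplus\dots\oplus X_m$. Given $(a_c,b_c)\in\cB(X_c,E)$ for
$c=1,\dots,m$, with associated matrices $h_c,T_c$, define $a:E\to X$ and
$b:X\to E$ by their components:
\begin{equation}\label{eq: merge}
a=(a_1,\dots,a_m),\qquad b=(b_1,\ h_1b_2,\ \dots,\ h_1\cdots h_{m-1}b_m).
\end{equation}

\begin{lem}\label{lem: merge}
This is an isomorphism from $\prod\cB(X_c,E)$ onto the set of $(a,b)\in\cB(X,E)$
with $T$ in the big cell. There are two-forms $\psi,\tau$ such that
$$h_1*\cdots*h_m=e^\psi h,\qquad T\sim e^\tau\diag(T_1,\dots,T_m),$$
and they satisfy $\ \sum_c\omega(a_c,b_c)+\psi=\omega(a,b)+\tau$.
\end{lem}
\begin{proof}
For any $(a,b)$ put $\varphi_c=1+b\pi_ca$, where $\pi_c$ is the projection onto
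$X_1\oplus\dots\oplus X_c$. For the pair \eqref{eq: merge} the sum telescopes to
$\varphi_c=h_1\cdots h_c$. Conversely, if all the $\varphi_c$ are invertible then
$b_c=\varphi_{c-1}^{-1}b|_{X_c}$ gives the unique preimage. The determinants
$\det\varphi_c$ are the leading block minors of $1+ab$. They are all nonzero
exactly when $1+ab\in U_-HU_+$, that is, when $T$ exists and is in the big cell.
This proves the first claim, and $h=h_1\cdots h_m$.

Now work in $X_1\oplus\dots\oplus X_m\oplus E$. Let $\delta_c$ act as $T_c$ on
$X_c$, as $h_c$ on $E$, and as the identity elsewhere. Write $a=(a_1,a')$ and
$b=(b_1,h_1b')$, so that $(a',b')$ is the pair \eqref{eq: merge} for the indices
$2,\dots,m$. Then
\begin{align*}
b^-*a^+&=(h_1b')^-*b_1^-*a_1^+*(a')^+\\
&\sim e^{\omega(a_1,b_1)}\,(h_1b')^-*\delta_1*(a')^+
\ =\ e^{\omega(a_1,b_1)}\,\delta_1*(b')^-*(a')^+ .
\end{align*}
In the middle step we applied \eqref{eq: edge} to $b_1^-*a_1^+$ and moved its
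two unipotent factors to the outside, using (R2) for the decomposition
$X_1\oplus(X_2\oplus\dots\oplus X_m\oplus E)$. The equalities are (R2) for
$X\oplus E$. By induction and (R3),
$$b^-*a^+\sim e^{\sum\omega(a_c,b_c)}\,\delta_1*\cdots*\delta_m
=e^{\sum\omega(a_c,b_c)+\psi}\diag(T_1,\dots,T_m,h).$$
On the other hand $b^-*a^+\sim e^{\omega(a,b)}\diag(T,h)$ by \eqref{eq: edge}.
Compare the two using \eqref{eq: unique}.
\end{proof}

\begin{rmk}
For $m=2$ this is the isomorphism of \cite[\S7.4]{mqv}. Up to the order of
fusion, it is the one verified by computer in \cite[\S7.3]{mqv}.
\end{rmk}

\subsection{Normal form at a node}

Let $\Ga$ be a coloured quiver and $i$ a node. Let $\Ga_1,\dots,\Ga_m$ be the
pieces containing $i$, in their chosen order, and suppose $i$ is the last node
of each. Let $X_c$ be the sum of the spaces $V_j$ at the neighbours of $i$ in
$\Ga_c$, and form the external direct sum $X=\bigoplus X_c$. It has dimension
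$\sum_jA_{ij}d_j$ and carries an action of $H'=\prod_{j\neq i}\GL(V_j)$.

\begin{prop}\label{prop: normal form}
There are an $H'$-invariant affine open set
$Z\subset\GL(X)\times\Rep(\Ga\setminus i,V)$, a two-form $\sigma$ on $Z$ and a
map $\nu:Z\to H'$, all independent of $V_i$, with the following properties.

1) $\Rep^*(\Ga,V)$ is $H$-equivariantly isomorphic to the variety of triples
$(a,b,z)$ with $(a,b)\in\cB(X,V_i)$ and $(T,z)\in Z$, where $T=(1+ab)^{-1}$. In
these coordinates
$$\mu=(\nu(T,z),\,1+ba),\qquad\omega=\omega(a,b)+\sigma(T,z).$$

2) There is an action $(T,z)\mapsto(\la T,\la\cdot z)$ of $\la\in\IC^*$ on $Z$
which commutes with $H'$, preserves $\sigma$, and multiplies each component
$\nu_j$ by $\la^{A_{ij}}$.
\end{prop}
\begin{proof}
A representation $z$ of $\Ga\setminus i$ consists of matrices $u_{c\pm}$ for
$c=1,\dots,m$, and a representation of each piece not containing $i$. Define $Z$
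by three successive conditions, each the nonvanishing of a regular function:
\begin{itemize}
\item $z$ is invertible on each piece not containing $i$;
\item $T$ is in the big cell, say $T\sim e^\tau\diag(T_1,\dots,T_m)$;
\item each $u_{c-}T_cu_{c+}$ is in the big cell, say
$u_{c-}*T_c*u_{c+}\sim e^{\sigma_c}g_c$.
\end{itemize}
Here $T_c$ is extended by the identity, as in Lemma \ref{lem: split}. For
$j\neq i$ let $\nu_j$ be the product, in the order chosen at $j$, of the
$j$-components of the $g_c$ and of the moment maps of the pieces not containing
$i$. Let $\sigma$ be the sum of $\tau+\sum\sigma_c$, the two-forms of the pieces
not containing $i$, and the fusion terms of the products $\nu_j$.

For 1), apply Lemma \ref{lem: split} to each of $\Ga_1,\dots,\Ga_m$, and then
Lemma \ref{lem: merge} to the resulting pairs $(a_c,b_c)$. The form $\psi$ there
is the sum of the fusion terms at $i$.

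For 2), let $D_c$ be the constant matrix which acts as $\la$ on $X_c$ and as $1$
at the other nodes of $\Ga_c\setminus i$. Define $\la\cdot z$ by replacing each
$u_{c-}$ with $D_cu_{c-}D_c^{-1}$. This only rescales some of the maps in $z$,
so it commutes with $H'$. Passing from $T$ to $\la T$ preserves $\tau$ and
replaces the extended $T_c$ by $D_cT_c$. By (R1)
$$(D_cu_{c-}D_c^{-1})*(D_cT_c)*u_{c+}=D_c*u_{c-}*T_c*u_{c+}
\ \sim\ e^{\sigma_c}D_cg_c.$$
So $Z$ and $\sigma_c$ are preserved, and $\nu_j$ gains one factor $\la$ for each
edge between $i$ and $j$. The fusion terms are unaffected by constant scalar
factors.
\end{proof}

\section{Reflection isomorphisms}\label{sn: reflns}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lem: reorder}, applied to $\cA^2(W)$ and to the $\cA^1(W_p)$, lets us
reorder the parts of any piece and the nodes of any part. So we may assume, for
both dimension vectors, that $i$ is last in each piece containing it. Then
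Proposition \ref{prop: normal form} applies to $(q,d)$ and to $(r_i(q),s_i(d))$
with the {\em same} $X,Z,\sigma,\nu$. Objects attached to the second pair will
carry a tilde.

Put $\la=q_i\neq1$ and $n=\dim X$, so that $\wt d_i=n-d_i$. The moment map
equation at $i$ defines
$$P=\{(a,b)\in\cB(X,V_i)\ \vert\ ba=\la-1\},$$
which is empty if $d_i>n$. Likewise $\wt P$ is empty if $\wt d_i>n$. Thus both
varieties are empty unless $0\le d_i\le n$ and all $d_j\geq0$, which we now
assume.

\smallskip
{\em 1) The isomorphism.}
A point of $P$ amounts to a decomposition $X=\Ima a\oplus\Ker b$ together with
an isomorphism $a:V_i\to\Ima a$. The matrix $T$ acts as $\la^{-1}$ on the first
summand and as $1$ on the second. Hence $\GL(X)$ acts transitively on $P$, and
$T$ makes $P$ a principal $\GL(V_i)$-bundle over the closed conjugacy class
$$\cC\ \ni\ \diag(\la^{-1}1_{d_i},\,1_{n-d_i}).$$
By Proposition \ref{prop: normal form}, $\mu^{-1}(q)$ is the pullback of this
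bundle to the affine $H'$-variety
$$Y=\{(T,z)\in Z\ \vert\ T\in\cC,\ \ \nu_j(T,z)=q_j\text{ for all }j\neq i\}.$$
Therefore $\cM(\Ga,q,d)=Y/H'$. The $H$-orbits in $\mu^{-1}(q)$ are the preimages
of the $H'$-orbits in $Y$. A preimage is closed exactly when the orbit is, and
its dimension is larger by $\dim\GL(V_i)$. So $\cM^{st}$ is the set of closed
$H'$-orbits in $Y$ of dimension $\dim H'-1$.

The same holds for $\wt Y$. The class $\wt\cC$ contains
$\diag(\la 1_{n-d_i},1_{d_i})$, so $\wt\cC=\la\cC$. By \eqref{eq: reflns} and
part 2) of the proposition,
$$Y\to\wt Y;\qquad(T,z)\mapsto(\la T,\la\cdot z)$$
is an $H'$-equivariant isomorphism. It induces an isomorphism
$\Phi:\cM\to\wt\cM$ which matches up the stable points.

\smallskip
{\em 2) The symplectic forms.}
Fix $T_0\in\cC$, a point $(a_0,b_0)\in P$ over $T_0$, and a point
$(\wt a_0,\wt b_0)\in\wt P$ over $\la T_0$. Let $(a,b,z)$ be a holomorphic
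section of $\mu^{-1}(q)^{st}$ over a small open set $O\subset\cM^{st}$. By
transitivity $(a,b)=(ka_0,b_0k^{-1})$ for some holomorphic $k:O\to\GL(X)$. Then
$$(\wt a,\wt b,\la\cdot z),\qquad\text{where }
(\wt a,\wt b)=(k\wt a_0,\wt b_0k^{-1}),$$
is a lift of $\Phi|_O$. As $\sigma(\la T,\la\cdot z)=\sigma(T,z)$, it remains to
show that $\omega(a,b)=\omega(\wt a,\wt b)$ on $O$.

Extend $k$ by the identity on $V_i$. By (R2), and by \eqref{eq: edge} for the
constant pair $(a_0,b_0)$,
$$b^-*a^+=k*b_0^-*a_0^+*k^{-1}\ \sim\ k*\diag(T_0,\la)*k^{-1}
=e^{[kT_0|k^{-1}]}\diag(T,\la).$$
Hence $\omega(a,b)=[kT_0|k^{-1}]$ by \eqref{eq: unique}. In the same way
$\omega(\wt a,\wt b)=[\la kT_0|k^{-1}]$. These are equal because $\la$ is a
constant scalar.
\end{proof}

\end{document}
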